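\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Poincar\'e series without vanishing theorems]{Poincar\'e series of
multiplier ideals on surfaces without vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
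We give a short proof of the formula of Alberich-Carrami\~nana, \`Alvarez
Montaner, Dachs-Cadefau and Gonz\'alez-Alonso for the Poincar\'e series of
multiplier ideals of an $\fm$-primary ideal at a rational surface singularity.
It uses the cohomology of line bundles on $\bP^1$ and multiplication by one
general element of the ideal. It does not appeal to local vanishing, to Skoda's
theorem, or to Riemann--Roch on reducible curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,O)$ be a germ of complex surface which is smooth or has a rational
singularity, and let $\fa\subseteq\cO_{X,O}$ be primary to the maximal ideal
$\fm$. The multiplier ideals $\cJ(\fa^c)$ form a decreasing family of ideals of
finite colength. Following Ein--Lazarsfeld--Smith--Varolin \cite{ELSV04}, the
drop of this family at $c>0$ is measured by the \emph{multiplicity}
$$m(c)=\dim_\bC \cJ(\fa^{c-\varepsilon})/\cJ(\fa^{c}),\qquad 0<\varepsilon\ll1,$$
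and $c$ is called a \emph{jumping number} when $m(c)>0$. The generating function
$$P_\fa(t)=\sum_{c>0}m(c)\,t^c$$
is the \emph{Poincar\'e series} of Galindo--Monserrat \cite{GM10}, who computed
it for simple complete ideals at a smooth point. Alberich-Carrami\~nana,
\`Alvarez Montaner, Dachs-Cadefau and Gonz\'alez-Alonso
\cite[Theorem 6.1]{AADG17} computed it for all $X$ and $\fa$ as above, and found
an explicit rational function of a fractional power of $t$.

\vskip 2mm

Their theorem has since been extended in several directions. The shortest
argument we know is the one used by Pande \cite{Pan23} on smooth varieties of
any dimension and, in a similar form, by Koltai--L\'aszl\'o--N\'emethi
\cite{KLN24} on normal surfaces. There the local vanishing theorem identifies
$m(c)$ with an Euler characteristic on a reducible exceptional divisor, which is
then handled by Snapper's theorem or by Riemann--Roch. \`Alvarez
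Montaner--N\'u\~nez-Betancourt \cite{AN22} obtain rationality instead from
Hilbert functions and Skoda's theorem, itself a consequence of local vanishing.
Thus all these proofs, like the original one, import a vanishing theorem of
Kawamata--Viehweg type. Even for surfaces, the standard proofs of that theorem
go through an induction over non-reduced exceptional cycles and the theorem on
formal functions (see \cite{Gir82} and \cite[Theorem 10.4]{Kol13}).

\vskip 2mm

The goal of this note is to replace both the vanishing theorem and the Euler
characteristic computation by a single exact sequence. We go from one multiplier
ideal to the previous one by adding exceptional curves one at a time, moving
outwards from a dicritical curve. In this order, every line bundle that appears
on a $\bP^1$ has degree at least $-1$. It follows that the dimension $h(c)$ of
the cohomology group which could spoil the count of sections is a non-decreasing
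function of $c$. Multiplication by a general element of $\fa$ gives
$h(c+1)\leqslant h(c)$. So $h$ is constant, and it cancels from the count.

\vskip 2mm

The ingredients have a history. The maximal jumping divisor, its periodicity,
and the use of adjunction to bound degrees on its components come from
\cite[\S3]{AADG17}, and the final summation is the one made there. Adding one
curve at a time is Laufer's method of computation sequences \cite{Lau72}.
Sigur{\dh}sson \cite[Theorem 6.2.1]{Sig16} used such a sequence to compute the
Poincar\'e series of a Newton filtration, by counting lattice points. The fact
that a general section makes $h^1$ non-increasing is familiar from the work of
Okuma--Watanabe--Yoshida \cite{OWY17}. What we add is the choice of the order,
and the observation that it yields the opposite inequality. No result of these
papers is assumed below.

\vskip 2mm

Section \S2 fixes notation and treats the general element
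(Lemma \ref{general}). In Section \S3 we order the components of the jumping
divisor and bound the degrees (Lemma \ref{degree}). The multiplicities are
computed in Section \S4 (Theorem \ref{mult}) and the series is summed in
Section \S5 (Theorem \ref{main}). These four statements make up the whole proof.

\section{Preliminaries}

Fix a log-resolution $\pi\colon X'\to X$ of $\fa$. After shrinking $X$, it is an
isomorphism over $X\setminus\{O\}$. The exceptional divisor
$E=E_1+\cdots+E_r$ is connected and, the singularity being rational, it is a
tree of curves $E_i\cong\bP^1$ (see \cite{Art66}). Write
$\fa\cdot\cO_{X'}=\cO_{X'}(-F)$ with $F=\sum e_iE_i$ and $e_i\in\bZ_{>0}$. The
relative canonical divisor $K_\pi=\sum k_iE_i$ is the $\bQ$-divisor determined by
\begin{equation}\label{adj}
(K_\pi+E_i)\cdot E_i=-2,\qquad i=1,\dots,r.
\end{equation}
The integer $\rho_i=-F\cdot E_i$ is the \emph{excess} at $E_i$, and $E_i$ is
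\emph{dicritical} when it is positive. Round-ups $\lceil\,\cdot\,\rceil$ and
fractional parts $\{\cdot\}$ of divisors are taken coefficientwise.

\vskip 2mm

For an integral divisor $D$ supported on $E$ we abbreviate
$$H^q(D)=\bigl(R^q\pi_*\cO_{X'}(D)\bigr)_O,\qquad h^1(D)=\dim_\bC H^1(D).$$
The number $h^1(D)$ is finite, because $R^1\pi_*\cO_{X'}(D)$ is coherent and
supported at $O$. With this notation, the multiplier ideals are by definition
$$\cJ(\fa^c)=H^0\bigl(\lceil K_\pi-cF\rceil\bigr).$$

\begin{lemma}\label{general}
The excesses are non-negative and not all zero. Moreover,
$h^1(D-F)\leqslant h^1(D)$ for every integral divisor $D$ supported on $E$.
\end{lemma}

\begin{proof}
For each $i$, the elements of $\fa$ of order greater than $e_i$ along $E_i$ form
a proper $\bC$-subspace. Take $f\in\fa$ outside these finitely many subspaces.
Then $\operatorname{div}(f\circ\pi)=F+C$, where $C$ is effective and contains no
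$E_i$. Hence $\rho_i=C\cdot E_i\geqslant0$. Since $f$ vanishes on a curve through
$O$ and $\pi$ is proper, $C$ meets $E$, so some $\rho_i$ is positive.

Now consider the exact sequence
$$0\longrightarrow\cO_{X'}(D)\stackrel{f}{\longrightarrow}\cO_{X'}(D-F)
\longrightarrow\cO_C(D-F)\longrightarrow0.$$
The map $C\to X$ is finite, so $R^1\pi_*$ of the last term is zero. Therefore
$f\colon H^1(D)\to H^1(D-F)$ is surjective.
\end{proof}

\section{Ordered jumping divisors}

Since $E$ is connected and has a dicritical component, we may number its
components once and for all so that
\begin{equation}\label{order}
\rho_1>0,\quad\text{and each $E_i$ with $i>1$ meets some $E_j$ with $j<i$.}
\end{equation}

As in \cite{AADG17}, the \emph{maximal jumping divisor} $H_c$ of a real number
$c$ is the sum of those $E_i$ for which $ce_i-k_i\in\bZ$. It is non-zero only
for rational values of $c$, finitely many in each bounded interval. We add its
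components in the chosen order.

\begin{definition}
For $c\in\bR$ and $0\leqslant i\leqslant r$, set
$$D_i(c)=\lceil K_\pi-cF\rceil+\sum_{j\leqslant i,\ E_j\leqslant H_c}E_j.$$
\end{definition}

Looking at each coefficient we see that, for small $\varepsilon>0$,
\begin{equation}\label{ends}
D_0(c+\varepsilon)=D_0(c),\qquad D_0(c-\varepsilon)=D_r(c).
\end{equation}
Since $F$ is integral, we also have
\begin{equation}\label{period}
H_{c+1}=H_c,\qquad D_i(c+1)=D_i(c)-F.
\end{equation}

\begin{lemma}\label{degree}
If $c>0$ and $E_i\leqslant H_c$, then $D_i(c)\cdot E_i\geqslant-1$.
\end{lemma}

\begin{proof}
We have $D_i(c)=K_\pi+E_i-cF+B$, where
$$B=\{cF-K_\pi\}+\sum_{j<i,\ E_j\leqslant H_c}E_j.$$
The support of $\{cF-K_\pi\}$ consists exactly of the components of $E$ that are
not in $H_c$. So $B$ is effective, and its support contains every $E_j$ with
$j<i$ but does not contain $E_i$. By \eqref{adj},
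\begin{equation}\label{deg}
D_i(c)\cdot E_i=-2+c\rho_i+B\cdot E_i.
\end{equation}
Both $c\rho_i$ and $B\cdot E_i$ are non-negative. By \eqref{order}, the first is
positive if $i=1$ and the second is positive if $i>1$. Thus the integer
$D_i(c)\cdot E_i$ is greater than $-2$.
\end{proof}

\section{Multiplicities of jumping numbers}

We can now express $m(c)$ as a sum of non-negative terms, one for each component
of $H_c$.

\begin{theorem}\label{mult}
For every $c>0$,
$$m(c)=\sum_{E_i\leqslant H_c}\bigl(D_i(c)\cdot E_i+1\bigr).$$
\end{theorem}

\begin{proof}
Put $h(c)=h^1(D_0(c))$ for $c\geqslant0$. Fix $c>0$, and write $D_i=D_i(c)$ and
$d_i=D_i\cdot E_i$. If $E_i\not\leqslant H_c$, then $D_i=D_{i-1}$. If
$E_i\leqslant H_c$, then
$\cO_{X'}(D_i)/\cO_{X'}(D_{i-1})\cong\cO_{\bP^1}(d_i)$. As $d_i\geqslant-1$ by
Lemma \ref{degree}, this line bundle has $d_i+1$ independent sections and no
first cohomology. We get an exact sequence
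\begin{equation}\label{les}
0\to H^0(D_i)/H^0(D_{i-1})\to\bC^{\,d_i+1}\to H^1(D_{i-1})\to H^1(D_i)\to0.
\end{equation}
Take dimensions and let $i$ run from $1$ to $r$. In view of \eqref{ends}, we
obtain $h(c)\geqslant h(c-\varepsilon)$ and
\begin{equation}\label{count}
m(c)=\sum_{E_i\leqslant H_c}(d_i+1)-\bigl(h(c)-h(c-\varepsilon)\bigr).
\end{equation}

The function $h$ is a right-continuous step function with finitely many steps in
each bounded interval, and we have just seen that no step goes down. So $h$ is
non-decreasing on $[0,\infty)$. On the other hand, $h(c+1)\leqslant h(c)$ for
all $c\geqslant0$, by \eqref{period} and Lemma \ref{general}. Hence $h$ is
constant, and the last term of \eqref{count} is zero.
\end{proof}

\begin{remark}
The value of the constant $h$ plays no role, but it can be read off.
Multiplication by $f$ on $H^1(D_0(c))$ is the composite
$$H^1(D_0(c))\stackrel{f}{\longrightarrow}H^1(D_0(c+1))\longrightarrow H^1(D_0(c)).$$
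The first map is onto by the proof of Lemma \ref{general}, and the second is a
composite of surjections from \eqref{les}. Nakayama's lemma gives $h=0$. So
local vanishing for $\fa$ is a by-product of the argument.
\end{remark}

\subsection{Explicit formulas}
This subsection is not needed for the Poincar\'e series. We first recover the
multiplicity formula of Alberich-Carrami\~nana et al.

\begin{corollary}[{\cite[Theorem 4.1]{AADG17}}]
Let $c>0$ and let $s$ be the number of connected components of $H_c$. Then
$$m(c)=\bigl(\lceil K_\pi-cF\rceil+H_c\bigr)\cdot H_c+s.$$
\end{corollary}

\begin{proof}
Let the dual graph of $H_c$ have $v$ vertices and $a$ edges. It is a forest, so
$s=v-a$. For $E_i\leqslant H_c$, the number $(D_r(c)-D_i(c))\cdot E_i$ counts
the edges from $E_i$ to later components of $H_c$. These numbers add up to $a$,
so Theorem \ref{mult} reads $m(c)=D_r(c)\cdot H_c-a+v$.
\end{proof}

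The individual terms are also easy to evaluate. The result is close in spirit to
the formula of L\^e V\u{a}n Th\`anh--Steenbrink \cite{LS89} for the spectrum of
a plane curve, which also uses a rooted dual graph.

\begin{corollary}
For $c>0$ set
$$x_i=c\rho_i+\sum_{j>i,\ E_j\cdot E_i=1}\{ce_j-k_j\}.$$
A component $E_i\leqslant H_c$ contributes $x_1-1$ to the sum in
Theorem \ref{mult} if $i=1$, and $\lfloor x_i\rfloor$ if $i>1$.
\end{corollary}

\begin{proof}
For $i=1$ this is \eqref{deg}. For $i>1$, the curve $E_i$ meets exactly one
earlier component, because $E$ is a tree and $E_1+\cdots+E_{i-1}$ is connected.
The coefficient $b$ of that component in $B$ lies in $(0,1]$. By \eqref{deg},
the integer $D_i(c)\cdot E_i+1$ equals $x_i-(1-b)$, so it is
$\lfloor x_i\rfloor$.
\end{proof}

\begin{example}
Take $\fa=(x^3,y^{10})\subseteq\bC\{x,y\}$, an ideal considered in
\cite{AADG17}. The dual graph of its minimal log-resolution is a chain, which we
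label $E_4,E_3,E_2,E_1,E_5,E_6$. The coefficients of $F$ along the chain are
$3,6,9,30,20,10$, the $k_i$ are integers, and the only non-zero excess is
$\rho_1=1$. For $c=\frac32$ we find $H_c=E_1+E_3+E_5+E_6$ and
$(x_1,x_3,x_5,x_6)=(2,\frac12,0,0)$. Thus $m(\frac32)=1$.
\end{example}

\section{The Poincar\'e series}

It remains to compare $c$ with $c+1$ in Theorem \ref{mult}.

\begin{theorem}[{\cite[Theorem 6.1]{AADG17}}]\label{main}
Let $(X,O)$ be a germ of complex surface with at worst a rational singularity,
and let $\fa\subseteq\cO_{X,O}$ be $\fm$-primary. With $\rho_c=-F\cdot H_c$,
$$P_\fa(t)=\sum_{c\in(0,1]}\left(\frac{m(c)}{1-t}+\rho_c\,\frac{t}{(1-t)^2}\right)t^c.$$
The sum is finite, and $P_\fa(t)\in\bC(t^{1/e})$, where $e$ is the least common
denominator of the jumping numbers.
\end{theorem}

\begin{proof}
By \eqref{period}, replacing $c$ by $c+1$ in Theorem \ref{mult} keeps the range
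of summation and adds $-F\cdot E_i$ to the term of $E_i$. Hence
$m(c+n)=m(c)+n\rho_c$ for all $c>0$ and all integers $n\geqslant0$, and
$$\sum_{n\geqslant0}m(c+n)\,t^{c+n}
=\left(\frac{m(c)}{1-t}+\rho_c\,\frac{t}{(1-t)^2}\right)t^c.$$
Summing over $c\in(0,1]$ gives the formula. Only the finitely many rational
$c\in(0,1]$ with $H_c\neq0$ can contribute. If $c$ does contribute, then
$m(c+1)=m(c)+\rho_c>0$, so $c+1$ is a jumping number and $ec\in\bZ$.
\end{proof}

\begin{remark}
Theorems \ref{mult} and \ref{main} use the rationality of the singularity only
through $E_i\cong\bP^1$. At an arbitrary normal surface singularity, with $E_i$
of genus $g_i$, define $K_\pi$ by putting $2g_i-2$ on the right of \eqref{adj}.
The proof of Lemma \ref{degree} then gives $d_i>2g_i-2$, so \eqref{les} holds
with $d_i+1-g_i$ in place of $d_i+1$, by Riemann--Roch on the smooth curve
$E_i$. The rest of the argument is unchanged, and so is the formula of
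Theorem \ref{main}. In this generality the result is due to \cite{KLN24}.
\end{remark}

\end{document}
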